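\documentclass[12pt,a4paper]{amsart}
\usepackage{a4wide}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\pa}{\partial}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title[Optimality of the dyadic tree]{A short proof of the optimality of the dyadic tree for a branched transport functional}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}\noindent
We give a short proof, with no computer assistance, of Goldman's theorem that a self-similar dyadic tree is the unique optimal way to irrigate an interval from a Dirac mass in a two dimensional model for type-I superconductors. The energy of a tree is diagonal in a Haar basis adapted to it, and the sharp lower bound is a telescoping sum.
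\end{abstract}
\maketitle

\section{Introduction}
Consider finitely many particles on the line, with masses $\phi_i$ and positions $X_i(t)$, which are allowed to split and to merge. Writing $\mu_t=\sum_i\phi_i\delta_{X_i(t)}$ and $\mu=\mu_t\otimes dt$, we assign to such an evolution the energy
\[
 \E(\mu):=\int_0^T \Big(\sharp\supp\mu_t+\sum_i\phi_i|\dot X_i|^2\Big)\,dt
\]
(the rigorous definition is recalled in Section \ref{sec:trees}). With $I:=(-1/2,1/2)$, the subject of this note is the irrigation problem
\begin{equation}\label{problem}
 \min\big\{\E(\mu)\ :\ \mu_0=\delta_0,\ \mu_T=\one_I\,dx\big\},
\end{equation}
which was solved for $T\ge1/4$ by Goldman \cite{Gol}.

We first describe his minimizer. For $k\ge0$, let $\calD_k$ be the partition of $I$ into $2^k$ intervals of equal length and let $t_k:=\frac14(1-2^{-3k/2})$. For $k\ge1$ and $t\in[t_{k-1},t_k]$, the measure $\mu^*_t$ consists of one particle of mass $2^{-k}$ for each $J\in\calD_k$. This particle starts at time $t_{k-1}$ from the position reached by the particle of the parent of $J$ (from the origin if $k=1$). It travels with the constant velocity which would bring it to the midpoint of $J$ at time $1/4$. For $T\ge1/4$ we put
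\[
 \mu^T_t:=\delta_0\quad\text{if } 0\le t\le T-\tfrac14,\qquad
 \mu^T_t:=\mu^*_{t-(T-1/4)}\quad\text{if } T-\tfrac14<t<T .
\]
In particular $\mu^{1/4}=\mu^*$. Throughout the paper,
\[
 \kappa:=\frac1{2-\sqrt2}.
\]

\begin{theorem}[Goldman]\label{main}
For every $T\ge 1/4$, the measure $\mu^T$ is the unique minimizer of \eqref{problem}, and $\E(\mu^T)=T+\kappa$.
\end{theorem}

Other masses and starting points are covered by a change of variables, as in \cite{Gol}.

\begin{corollary}\label{cor}
Let $y\in\R$ and $T,\phi>0$ with $\widehat T:=T\phi^{-3/2}\ge1/4$. Under the conditions $\mu_0=\phi\delta_y$ and $\mu_T=\one_{\phi I}\,dx$, the only minimizer of $\E$ is the image of $\mu^{\widehat T}$ by the rescaling and shear \eqref{shear}. Its energy is $T+\kappa\phi^{3/2}+\phi y^2/T$.
\end{corollary}

The proof in \cite{Gol} starts from the existence and regularity theory of minimizers, adapted from \cite{CGOS}. It derives a recursive formula for the minimal energy and analyzes the first branching through an equipartition identity. This leaves between two and six branches at the first branching point. The cases of three to six branches are excluded with the help of a computer, and the case of two branches by a separate study of a function of two variables.

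Our argument bounds the energy of an arbitrary competitor directly. Keeping only the cheapest paths inside its support, we replace the competitor by a tree. A tree cuts $I$ into smaller and smaller intervals. We record the cuts \emph{one at a time}, even when several of them appear simultaneously, so that the number of branches at a vertex plays no role. The cuts define an orthonormal basis of Haar type, in which the energy decouples. A cut which divides an interval into pieces of lengths $p$ and $q$ at time $T-s$ then costs at least
\begin{equation}\label{onecut}
 s+\frac{pq(p+q)}{4s}\ \ge\ \sqrt{pq(p+q)}\ \ge\ \kappa\big((p+q)^{3/2}-p^{3/2}-q^{3/2}\big).
\end{equation}
Summed over all cuts, the right-hand side telescopes to $\kappa$. Equality forces $p=q$ and $s=\frac14(p+q)^{3/2}$ at every cut, and these conditions describe $\mu^T$. The only result from transport theory that we use is the superposition principle.

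The functional $\E$ is a planar version of the model obtained in \cite{CGOS} as a limit of the Ginzburg--Landau energy; see \cite{DGR} for more recent developments and \cite{BCM} for branched transport in general. Other explicit minimizers with infinitely many branching points can be found in \cite{PST,MM,CT}. We are not aware of a proof of Theorem \ref{main} other than Goldman's, and several of our ingredients have precedents. The inequality between the two ends of \eqref{onecut} is \cite[Prop.~3.14]{Gol}, where it is proved for a restricted range of $s$ and used for the first branching. Our reduction to trees is a version, for arbitrary competitors, of the no-loop property of minimizers \cite{BCM,CGOS}. It uses a function similar to the landscape function of \cite{San}, together with leftmost geodesics, a device familiar from planar last passage percolation. A Lagrangian description of a closely related planar problem is given in \cite{DGR}, and unbalanced Haar bases are studied in \cite{GS}. What is new here is the decoupling of the energy into single cuts, and the observation that \eqref{onecut}, which has a proof of a few lines, then gives the whole theorem.

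Section \ref{sec:trees} contains the definition of the energy and the reduction to trees. Theorem \ref{main} is proved in Section \ref{sec:dyadic}. In Section \ref{sec:end} we deduce Corollary \ref{cor} and indicate where the method stops.

\medskip
\textbf{Notation.}
We write $|J|$ for the length of an interval, $\sharp A$ for the cardinality of a set, and $a_+:=\max(a,0)$. For $f:I\to\R$, the image of the Lebesgue measure on $I$ is $f_\#dx$. Functions $\gamma\in H^1(0,T)$ are taken continuous on $[0,T]$, and $D(\gamma):=\int_0^T|\dot\gamma|^2dt$.

\section{The variational problem and its reduction to trees}\label{sec:trees}
In this section $T>0$ is arbitrary.

\begin{definition}
A competitor is a measure $\mu=\mu_t\otimes dt$, where $(\mu_t)_{t\in[0,T]}$ is a weakly continuous curve of probability measures on $\R$ with $\mu_0=\delta_0$ and $\mu_T=\one_I\,dx$. Its energy is
\begin{equation}\label{energy}
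 \E(\mu):=\int_0^T\sharp\supp\mu_t\,dt+\min\Big\{\int v^2\,d\mu\ :\ v\in L^2(\mu),\ \pa_t\mu+\pa_x(v\mu)=0\Big\}.
\end{equation}
The equation holds in the sense of distributions in $\R\times(0,T)$, and $\min\emptyset=+\infty$.
\end{definition}

The admissible $v$ form a closed affine subspace of $L^2(\mu)$, so the minimum is attained when there is one. This is the functional of \cite[Sec.~2]{Gol}, written in terms of the velocity. Weak continuity only selects a representative \cite[Lem.~8.1.2]{AGS}, and finite energy forces $\mu_t$ to be atomic for a.e.\ $t$. We will use the superposition principle in the following form.

\begin{theorem}[{\cite[Th.~8.2.1]{AGS}}]\label{superposition}
Let $(\mu_t)_{t\in[0,T]}$ be a weakly continuous curve of probability measures on $\R$ solving $\pa_t\mu+\pa_x(v\mu)=0$ with $v\in L^2(\mu)$. Then there is a probability measure $\eta$ on $C([0,T])$, concentrated on curves $\gamma\in H^1(0,T)$ with $\dot\gamma(t)=v(\gamma(t),t)$ a.e., under which $\gamma(t)$ has law $\mu_t$ for every $t\in[0,T]$. In particular $\int D\,d\eta=\int v^2d\mu$.
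\end{theorem}

We describe trees by labelling each path with its endpoint.

\begin{definition}
A tree is a family of curves $X(\cdot,x)\in H^1(0,T)$, indexed by $x$ in a set $G\subseteq I$ of full measure, such that $X(0,x)=0$, $X(T,x)=x$ and
\begin{equation}\label{tree}
 X(t,x)=X(t,y)\quad\Longrightarrow\quad X(\cdot,x)=X(\cdot,y)\ \text{ on }[0,t].
\end{equation}
A point $c\in I$ is a cut at time $t$ if $X(t,x)<X(t,y)$ for all $x,y\in G$ with $x<c<y$. Denoting by $C(t)$ the set of these cuts, we let
\[
 \F(X):=\int_0^T\big(1+\sharp C(t)\big)\,dt+\int_I D(X(\cdot,x))\,dx .
\]
\end{definition}

For a tree, $X(t,\cdot)$ is nondecreasing. Indeed, if $x<y$ and $X(t,x)>X(t,y)$, the two curves meet after time $t$, in contradiction with \eqref{tree}. In particular $X$ is jointly measurable. Moreover:
\begin{itemize}
\item[(a)] $C(t)\subseteq C(t')$ for $t\le t'$, by \eqref{tree}.
\item[(b)] If an open interval $J\subseteq I$ does not meet $C(t)$, then $X(t,\cdot)$ is constant on $J\cap G$. Indeed, by monotonicity $X(t,\cdot)$ is constant near every point which is not a cut, and $J$ is connected.
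\end{itemize}

\begin{proposition}\label{reduction}
To every competitor $\mu$ of finite energy one can associate two trees $X^-$ and $X^+$ with the following properties.
\begin{itemize}
\item[(i)] $\F(X^\pm)\le\E(\mu)$.
\item[(ii)] If $\F(X^-)=\E(\mu)$, and if $X^-(t,\cdot)=X^+(t,\cdot)$ a.e.\ for every $t$, then $\mu_t=X^-(t,\cdot)_\#dx$ for every $t$.
\end{itemize}
\end{proposition}

\begin{proof}
\textit{Step 1 (Geodesics in the support).} Let
\begin{align*}
 \Gamma&:=\{\gamma\in H^1(0,T)\ :\ \gamma(0)=0,\ \gamma(t)\in\supp\mu_t\text{ for a.e. }t\},\\
 z(x)&:=\inf\{D(\gamma)\ :\ \gamma\in\Gamma,\ \gamma(T)=x\}\in[0,\infty].
\end{align*}
The sets $\Gamma\cap\{D\le M\}$ are compact for uniform convergence, by the Arzel\`a--Ascoli theorem, the lower semicontinuity of $D$ and the closedness of each $\supp\mu_t$. Hence $z$ is lower semicontinuous, and if $z(x)<\infty$ the infimum is attained on a nonempty compact set of curves. We call these curves the geodesics to $x$.

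Let $v$ be optimal in \eqref{energy} and let $\eta$ be given by Theorem \ref{superposition}. By Fubini's theorem, $\eta$ is concentrated on $\Gamma$. Since $\gamma(T)$ is uniformly distributed on $I$,
\begin{equation}\label{kinetic}
 \int_I z\,dx=\int z(\gamma(T))\,d\eta\le\int D(\gamma)\,d\eta=\int v^2\,d\mu .
\end{equation}
In particular $G:=\{x\in I: z(x)<\infty\}$ has full measure.

\medskip
\textit{Step 2 (Construction of the trees).} Let $x\in G$. If $\gamma$ and $\gamma'$ are geodesics to $x$, then so are $\min(\gamma,\gamma')$ and $\max(\gamma,\gamma')$, because they belong to $\Gamma$, end at $x$ and satisfy
\[
 D(\min(\gamma,\gamma'))+D(\max(\gamma,\gamma'))=D(\gamma)+D(\gamma').
\]
Therefore a geodesic to $x$ which minimizes $\int_0^T\gamma\,dt$ is pointwise smaller than or equal to all the others. We call it $X^-(\cdot,x)$. In the same way there is a largest geodesic $X^+(\cdot,x)$.

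Suppose that $X^-(t,x)=X^-(t,y)$. Exchanging the parts of the two curves over $[0,t]$ gives two curves in $\Gamma$, ending at $x$ and $y$, and does not change the sum of the values of $D$. Both new curves are thus geodesics. As the old ones were the smallest, we get both $X^-(\cdot,x)\le X^-(\cdot,y)$ and $X^-(\cdot,y)\le X^-(\cdot,x)$ on $[0,t]$. So $X^-$ is a tree, and likewise $X^+$.

\medskip
\textit{Step 3 (Comparison of the energies).} Let $X$ be one of these trees and let $G_0\subseteq G$ be countable and dense. For a.e.\ $t$ we have $X(t,G_0)\subseteq\supp\mu_t$. If $c_1<\dots<c_k$ are cuts at such a time, choose $x_0<c_1<x_1<\dots<c_k<x_k$ with $x_i\in G_0$. The $k+1$ points $X(t,x_i)$ are distinct, whence $1+\sharp C(t)\le\sharp\supp\mu_t$. Since $D(X(\cdot,x))=z(x)$, this and \eqref{kinetic} prove (i).

Under the assumptions of (ii), equality holds in \eqref{kinetic}, so $\eta$-a.e.\ curve is a geodesic. Furthermore, for a.e.\ $x$ the curves $X^\pm(\cdot,x)$ agree at all rational times, so there is only one geodesic to $x$. Thus $\gamma=X^-(\cdot,\gamma(T))$ for $\eta$-a.e.\ $\gamma$, and (ii) follows by taking the law of $\gamma(t)$.
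\end{proof}

\section{Optimality of the dyadic tree}\label{sec:dyadic}
To an interval divided into a left part $J^-$ of length $p$ and a right part $J^+$ of length $q$, we associate the Haar function
\begin{equation}\label{haar}
 h:=\sqrt{\frac{pq}{p+q}}\,\Big(\frac{\one_{J^+}}{q}-\frac{\one_{J^-}}{p}\Big).
\end{equation}
Since the midpoints of $J^-$ and $J^+$ are at distance $(p+q)/2$,
\begin{equation}\label{moments}
 \int h\,dx=0,\qquad\int h^2dx=1,\qquad \int x\,h\,dx=\tfrac12\sqrt{pq(p+q)}.
\end{equation}
For $J\in\calD:=\bigcup_{k\ge0}\calD_k$ divided at its midpoint, this is the usual Haar function $h_J$, and the last integral equals $\beta_J:=\frac14|J|^{3/2}$. For $T\ge1/4$ we set
\begin{equation}\label{Xstar}
 X^*(t,x):=\sum_{J\in\calD}(t-T+\beta_J)_+\,h_J(x).
\end{equation}

\begin{lemma}\label{upper}
For $T\ge1/4$, the measure $\mu^T$ is a competitor, $\mu^T_t=X^*(t,\cdot)_\#dx$, and $\E(\mu^T)\le T+\kappa$.
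\end{lemma}

\begin{proof}
The intervals of $\calD_k$ contribute at most $2^{-k-2}$ to \eqref{Xstar} in the supremum norm, so $X^*$ is continuous in $t$. At $t=T$, \eqref{Xstar} is the Haar expansion of the function $x$.

The terms with $J\in\calD_k$ vanish until the time $T-\frac14+t_k$. Hence $X^*=0$ for $t\le T-\frac14$, and for $t-(T-\frac14)\in[t_{k-1},t_k]$ only $\calD_0,\dots,\calD_{k-1}$ contribute. During this time interval, $X^*$ is constant in $x$ on each element of $\calD_k$ and affine in $t$. Its affine extension to $t=T$ is the partial Haar expansion of $x$, which on each element of $\calD_k$ equals the midpoint. This is the rule defining $\mu^T$, so $\mu^T_t=X^*(t,\cdot)_\#dx$ and $\mu^T$ is a competitor.

Let $n(t):=\sharp\{J\in\calD:\beta_J>T-t\}$, which equals $2^k-1$ in the interior of the above time interval. For a.e.\ $t$ we have $\sharp\supp\mu^T_t\le 1+n(t)$ and, by orthonormality, $\int_I|\pa_tX^*|^2dx=n(t)$. Let $v(y,t)$ be the average of $\pa_tX^*(t,\cdot)$ on $\{X^*(t,\cdot)=y\}$. It solves the continuity equation by the chain rule, and $\int v^2d\mu^T_t\le n(t)$ by Jensen's inequality. Therefore
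\[
 \E(\mu^T)\le T+2\int_0^Tn(t)\,dt=T+2\sum_{J\in\calD}\beta_J=T+\frac12\sum_{k\ge0}2^{-k/2}=T+\kappa.\qedhere
\]
\end{proof}

The matching lower bound is the following.

\begin{proposition}\label{lower}
For every $T>0$ and every tree $X$, we have $\F(X)\ge T+\kappa$. If equality holds, then $T\ge1/4$ and $X(t,\cdot)=X^*(t,\cdot)$ a.e.\ for every $t$.
\end{proposition}

We first check that it gives the theorem.

\begin{proof}[Proof of Theorem \ref{main}]
Let $\mu$ be a competitor of finite energy and let $X^\pm$ be the trees of Proposition \ref{reduction}. By Proposition \ref{lower} and Lemma \ref{upper},
\[
 \E(\mu)\ge\F(X^\pm)\ge T+\kappa\ge\E(\mu^T).
\]
So $\mu^T$ is a minimizer, with energy $T+\kappa$. If $\mu$ is any minimizer, all these inequalities are equalities. Then $X^\pm(t,\cdot)=X^*(t,\cdot)$ a.e.\ for every $t$, and Proposition \ref{reduction}(ii) gives $\mu_t=X^*(t,\cdot)_\#dx=\mu^T_t$.
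\end{proof}

The proof of Proposition \ref{lower} rests on one elementary inequality.

\begin{lemma}\label{elementary}
For $p,q>0$,
\[
 \sqrt{pq(p+q)}\ge\kappa\big((p+q)^{3/2}-p^{3/2}-q^{3/2}\big),
\]
with equality if and only if $p=q$.
\end{lemma}

\begin{proof}
By homogeneity, assume that $p+q=1$. Then $\sigma:=\sqrt p+\sqrt q$ lies in $(1,\sqrt2]$, and $\sigma=\sqrt2$ only for $p=q$. We have $2\sqrt{pq}=\sigma^2-1$ and $p^{3/2}+q^{3/2}=\sigma(1-\sqrt{pq})$, so that
\[
 \frac{1-p^{3/2}-q^{3/2}}{\sqrt{pq}}=\sigma-\frac{\sigma-1}{\sqrt{pq}}=\sigma-\frac2{\sigma+1}.
\]
The right-hand side is strictly increasing in $\sigma$ and equals $2-\sqrt2=1/\kappa$ at $\sigma=\sqrt2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{lower}]
We may assume that $\F(X)<\infty$.

\medskip
\textit{Step 1 (Ordering the cuts).} By (a), $C(t)$ is finite for every $t<T$. The set $C:=\bigcup_{t<T}C(t)$ is dense in $I$. Otherwise, by (b), two curves with different endpoints would coincide on $[0,T)$. We can thus list the points of $C$ as $c_1,c_2,\dots$ in such a way that the times $\tau_n:=\inf\{t:c_n\in C(t)\}$ are nondecreasing, ties being broken arbitrarily. With $s_n:=T-\tau_n\in(0,T]$,
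\begin{equation}\label{count}
 \int_0^T\sharp C(t)\,dt=\sum_{n\ge1}s_n.
\end{equation}
Let $\calP_n$ be the family of the $n+1$ open intervals into which $c_1,\dots,c_n$ divide $I$. By density of $C$, the largest length in $\calP_n$ tends to zero. The point $c_n$ divides one interval $J_n\in\calP_{n-1}$ into two parts, of lengths $p_n$ and $q_n$.

\medskip
\textit{Step 2 (Decoupling).} Let $h_0:=1$ and, for $n\ge1$, let $h_n$ be the function \eqref{haar} associated with this division of $J_n$. For $m<n$, the function $h_m$ is constant on $J_n$, so the $h_n$ are orthonormal by \eqref{moments}. Since $h_0,\dots,h_n$ span the step functions on $\calP_n$, we obtain an orthonormal basis of $L^2(I)$. The coefficients $a_n(t):=\int_IX(t,x)h_n(x)\,dx$ belong to $H^1(0,T)$, with $\dot a_n=\int_I\pa_tX\,h_n\,dx$. Parseval's identity for $\pa_tX(t,\cdot)$ and \eqref{count} yield
\begin{equation}\label{decoupled}
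 \F(X)=T+D(a_0)+\sum_{n\ge1}\big(s_n+D(a_n)\big).
\end{equation}

\textit{Step 3 (The cost of one cut).} Let $n\ge1$. For $t<\tau_n$ we have $C(t)\subseteq\{c_1,\dots,c_{n-1}\}$, so $X(t,\cdot)$ is constant on $J_n\cap G$ by (b), and $a_n(t)=0$. As $a_n$ is continuous and $a_n(0)=0$, it vanishes on $[0,\tau_n]$. On the other hand, by \eqref{moments},
\[
 a_n(T)=\beta_n:=\tfrac12\sqrt{p_nq_n(p_n+q_n)}.
\]
Let $V_n:=\sum_{J\in\calP_n}|J|^{3/2}$, so that $V_{n-1}-V_n=(p_n+q_n)^{3/2}-p_n^{3/2}-q_n^{3/2}$. The Cauchy--Schwarz inequality on $[\tau_n,T]$, the arithmetic-geometric mean inequality and Lemma \ref{elementary} give in turn
\begin{equation}\label{chain}
 s_n+D(a_n)\ \ge\ s_n+\frac{\beta_n^2}{s_n}\ \ge\ 2\beta_n\ \ge\ \kappa\,(V_{n-1}-V_n).
\end{equation}
Now $V_0=1$ and $V_n\le\max_{J\in\calP_n}|J|^{1/2}\to0$. Summing \eqref{chain} over $n$ and using \eqref{decoupled}, we conclude that $\F(X)\ge T+\kappa$.

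\medskip
\textit{Step 4 (The case of equality).} If $\F(X)=T+\kappa$, then $D(a_0)=0$, so $a_0\equiv0$, and the three inequalities in \eqref{chain} are equalities for every $n\geq 1$. The third one gives $p_n=q_n$. Every cut is therefore a bisection. Since the lengths in $\calP_n$ tend to zero, $(J_n)_{n\ge1}$ is an enumeration of $\calD$, with $h_n=h_{J_n}$ and $\beta_n=\beta_{J_n}$. The second equality gives $s_n=\beta_n$, and in particular $T\ge s_1=1/4$. The first one says that $a_n$ is affine on $[\tau_n,T]$, so that $a_n(t)=(t-T+\beta_{J_n})_+$. These are the coefficients of $X^*$ in \eqref{Xstar}.
\end{proof}

\section{Consequences and limits of the method}\label{sec:end}
We now pass to general data, for which $\E$ is still defined by \eqref{energy}.

\begin{proof}[Proof of Corollary \ref{cor}]
Let $A_t(x):=\phi x+(1-t/T)y$. The formula
\begin{equation}\label{shear}
 \mu_t:=\phi\,(A_t)_\#\nu_{t\phi^{-3/2}}
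\end{equation}
is a bijection between the competitors $\nu$ for \eqref{problem} on $[0,\widehat T]$ and the competitors $\mu$ for the data of the corollary. Velocities $w$ of $\nu$ correspond to velocities $v$ of $\mu$ through
\[
 v(A_t(x),t)=\phi^{-1/2}w(x,t\phi^{-3/2})-y/T .
\]
By Theorem \ref{superposition}, $\int w\,d\nu=\int\big(\gamma(\widehat T)-\gamma(0)\big)\,d\eta=\int_Ix\,dx=0$. Expanding $v^2$, we find $\E(\mu)=\phi^{3/2}\E(\nu)+\phi y^2/T$, and Theorem \ref{main} applies.
\end{proof}

Propositions \ref{reduction} and \ref{lower} hold for all $T>0$. They show that for $T<1/4$ every competitor has energy strictly larger than $T+\kappa$, so the threshold in Theorem \ref{main} is sharp. In that range the constraint $s_n\le T$ prevents equality in \eqref{chain}, and we do not identify the minimizers; a conjecture about them is formulated in \cite[Sec.~4]{Gol}. The argument also does not extend as it stands to the three dimensional model of \cite{CGOS}, since it uses the order of the real line and the fact that the cost of keeping a branch does not depend on its mass.

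\begin{thebibliography}{10}

\bibitem{AGS}
L.~Ambrosio, N.~Gigli, and G.~Savar\'e.
\newblock {\em Gradient flows in metric spaces and in the space of probability measures}.
\newblock Lectures in Mathematics ETH Z\"urich. Birkh\"auser, Basel, 2005.

\bibitem{BCM}
M.~Bernot, V.~Caselles, and J.-M. Morel.
\newblock {\em Optimal transportation networks}, volume 1955 of {\em Lecture Notes in Mathematics}.
\newblock Springer, Berlin, 2009.

\bibitem{CT}
D.~Cherkashin and Y.~Teplitskaya.
\newblock A self-similar infinite binary tree is a solution of Steiner problem.
\newblock arXiv:2302.02189, 2023.

\bibitem{CGOS}
S.~Conti, M.~Goldman, F.~Otto, and S.~Serfaty.
\newblock A branched transport limit of the Ginzburg--Landau functional.
\newblock {\em J. \'Ec. polytech. Math.}, 5:317--375, 2018.

\bibitem{DGR}
G.~De~Philippis, M.~Goldman, and B.~Ruffini.
\newblock From energy bounds to dimensional estimates in a branched transport model for type-I superconductors.
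\newblock arXiv:2304.12715, 2023.

\bibitem{GS}
M.~Girardi and W.~Sweldens.
\newblock A new class of unbalanced Haar wavelets that form an unconditional basis for $L_p$ on general measure spaces.
\newblock {\em J. Fourier Anal. Appl.}, 3(4):457--474, 1997.

\bibitem{Gol}
M.~Goldman.
\newblock Self-similar minimizers of a branched transport functional.
\newblock {\em Indiana Univ. Math. J.}, 69(4):1073--1104, 2020.
\newblock Our numbering and description of the proof follow arXiv:1704.05342.

\bibitem{MM}
A.~Marchese and A.~Massaccesi.
\newblock An optimal irrigation network with infinitely many branching points.
\newblock {\em ESAIM Control Optim. Calc. Var.}, 22(2):543--561, 2016.

\bibitem{PST}
E.~Paolini, E.~Stepanov, and Y.~Teplitskaya.
\newblock An example of an infinite Steiner tree connecting an uncountable set.
\newblock {\em Adv. Calc. Var.}, 8(3):267--290, 2015.

\bibitem{San}
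F.~Santambrogio.
\newblock Optimal channel networks, landscape function and branched transport.
\newblock {\em Interfaces Free Bound.}, 9:149--169, 2007.

\end{thebibliography}
\end{document}
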